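\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{assumption}[prop]{Assumption}
\newtheorem{remark}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\dup}[1]{\langle #1\rangle}

\title{Differentiability in time-dependent inverse problems:\\
A short proof for the Reduced version\\ through the All-at-once residual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Nguyen's result that the forward operators of a parameter identification problem for a locally Lipschitz evolution equation are G\^ateaux differentiable, in both the All-at-once and the Reduced setting. One estimate, which bounds the distance between two states by the difference of their residuals, is used for the existence of the state, the solvability of the sensitivity equation and the convergence of the difference quotients. No existence or regularity theorem for nonlinear parabolic equations is quoted, and several of the original hypotheses are not needed.
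\end{abstract}

\section{Introduction}

A typical problem of the class studied here is to recover the source $\theta$ in
\begin{equation}\label{proto}
\dot u=\Delta u-u^3+\theta \quad\text{in }(0,T)\times\Omega,\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0
\end{equation}
from measurements of $u$. One may treat $(u,\theta)$ as a joint unknown, which is the All-at-once setting, or eliminate $u$ by solving \eqref{proto}, which is the Reduced setting. In either case the Landweber and Landweber-Kaczmarz iterations \cite{KNS08} require a forward operator with a bounded linear G\^ateaux derivative.

Kaltenbacher \cite{Kal17} established this property for abstract evolution equations under growth conditions. Nguyen \cite[Propositions 3.1 and 4.2]{Ngu19} replaced those conditions by local Lipschitz continuity, and so admitted nonlinearities up to the fifth power in three dimensions. The Reduced case is the substantial one. Its proof combines the existence theory for pseudomonotone evolution equations, an extension of a regularity theorem from \cite{Rou}, and estimates for two auxiliary linear problems. The later work \cite{KNS21} refers back to this proof, and \cite{Ngu24} takes differentiability of the parameter-to-state map as a hypothesis. We know of no other proof in this generality.

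Our starting point is that a function which almost satisfies the equation is close to its solution. We apply this to two families of approximate solutions. The first solves an ordinary differential equation in a Hilbert space, and yields the state together with its regularity. The second is $u+\epsilon v$ with $v$ regular in time. Its residual is differentiated by the easy All-at-once argument, and this yields the derivative in the Reduced setting.

The ingredients have a history. The first family is the pseudo-parabolic regularization of Ting and Showalter \cite{Tin69,ST70}. We bound it by testing with the time derivative, as in \cite[Theorem 8.16]{Rou} and \cite{Ngu19}. Differentiating an implicit function with the help of a Lipschitz estimate is the idea behind generalized implicit function theorems such as \cite{Rob91,Wac14}. A residual estimate like ours serves as a coercivity hypothesis in \cite{Ngu24}, and \cite{KNS21} uses a linear one to transfer the tangential cone condition from the All-at-once to the Reduced setting. What we add is the combination of these ideas into one short argument.

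Section \ref{model} fixes the model and lists the standard facts that we quote. Sections \ref{aao} and \ref{red} treat the two settings. Section \ref{disc} compares the proof with the original one, Section \ref{ex} returns to \eqref{proto}, and Section \ref{concl} concludes. Two routine verifications are in the Appendix.

\section{Mathematical model}\label{model}

Let $V\hookrightarrow H\hookrightarrow V^*$ be a Gelfand triple of real separable Hilbert spaces, with pairing $\dup{\cdot,\cdot}$ and Riesz isomorphism $D:V\to V^*$. Let $\calX$ and $Z$ be further real separable Hilbert spaces. The state and the data are given by
\begin{align}
&\dot u(t)=f(t,u(t),\theta),\qquad u(0)=u_0(\theta),\label{state}\\
&y(t)=g(t,u(t),\theta),\qquad t\in(0,T).\label{obs}
\end{align}
Here $u_0:\calX\to V$, and $f,g$ are Carath\'eodory mappings from $(0,T)\times V\times\calX$ to $V^*$ and $Z$, respectively. We use the spaces
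\begin{gather*}
\calW=L^2(0,T;V^*),\qquad \calY=L^2(0,T;Z),\qquad \calU=H^1(0,T;V),\\
\calV=\{w\in L^2(0,T;V):\dot w\in\calW\},\qquad \tilde\calU=\calV\cap L^\infty(0,T;V),
\end{gather*}
and write $\|\cdot\|_\infty$ for the norm of $L^\infty(0,T;V)$. The space $\calV$ carries its graph norm and is called $W^{1,2,2}(0,T;V,V^*)$ in \cite{Ngu19}. Products carry the sum norm.

\begin{assumption}\label{assA}
For $G=f$ and $G=g$:
\begin{enumerate}[label=(A\arabic*)]
\item For almost every $t$, the map $G(t,\cdot,\cdot)$ is G\^ateaux differentiable on $V\times\calX$. Also $u_0$ is G\^ateaux differentiable.
\item $G(\cdot,0,0)$ is square integrable, and for each $M$ there is $L(M)$ such that, for almost every $t$,
\[
\|G(t,v_1,\theta_1)-G(t,v_2,\theta_2)\|\le L(M)\big(\|v_1-v_2\|_V+\|\theta_1-\theta_2\|_\calX\big)
\]
whenever $\|v_i\|_V,\|\theta_i\|_\calX\le M$.
\end{enumerate}
\end{assumption}

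A G\^ateaux derivative is always a bounded linear operator. We do not ask that it depend continuously on the base point. Besides Gronwall's lemma and dominated convergence, we use the following textbook facts.

\begin{enumerate}[label=(T\arabic*)]
\item $\calU\hookrightarrow C([0,T];V)$, $\calV\hookrightarrow C([0,T];H)$, and $\calU$ is dense in $\calV$. For $w\in\calV$, the function $\|w\|_H^2$ is absolutely continuous with derivative $2\dup{\dot w,w}$ \cite[Chapter 7]{Rou}.
\item (Picard--Lindel\"of.) Let $R:(0,T)\times V\to V$ be a Carath\'eodory mapping, Lipschitz on bounded sets uniformly in $t$, with $R(\cdot,0)$ square integrable. Then $\dot w=R(t,w)$, $w(0)=w_0\in V$, has a solution on a maximal interval $[0,T_*)$, lying in $H^1(0,\tau;V)$ for $\tau<T_*$. If it is bounded, then $T_*=T$ and $w\in\calU$.
\item (Abstract heat equation \cite[Chapter 3]{LM}.) The map $w\mapsto(\dot w+Dw,w(0))$ is an isomorphism from $\calV$ onto $\calW\times H$.
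\item (Method of continuity \cite[Theorem 5.2]{GT}.) Let $\Lambda_s=(1-s)\Lambda_0+s\Lambda_1$ be bounded linear operators between Banach spaces, with $\|w\|\le C\|\Lambda_sw\|$ for all $w$ and $s\in[0,1]$. If $\Lambda_0$ is onto, so is $\Lambda_1$.
\end{enumerate}

\section{All-at-once setting}\label{aao}

The All-at-once forward operator $\F=(\E,\G)$ consists of the residual and the observation,
\[
\E(u,\theta)=\big(\dot u-f(\cdot,u,\theta),\;u(0)-u_0(\theta)\big),\qquad \G(u,\theta)=g(\cdot,u,\theta).
\]
Its formal derivative $\F'=(\E',\G')$ is
\begin{equation}\label{formal}
\begin{aligned}
\E'(u,\theta)(v,\xi)&=\big(\dot v-f_u'v-f_\theta'\xi,\;v(0)-u_0'(\theta)\xi\big),\\
\G'(u,\theta)(v,\xi)&=g_u'v+g_\theta'\xi,
\end{aligned}
\end{equation}
where the derivatives of $f$ and $g$ are taken at $(t,u(t),\theta)$. Part (i) below is \cite[Proposition 3.1]{Ngu19}. Part (ii) has the same proof and is used in the next section.

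\begin{prop}\label{propAAO}
Let Assumption \ref{assA} hold.
\begin{enumerate}[label=\upshape(\roman*)]
\item $\F:\calU\times\calX\to\calW\times V\times\calY$ is G\^ateaux differentiable with derivative \eqref{formal}.
\item At each $(u,\theta)\in\tilde\calU\times\calX$, formula \eqref{formal} defines a bounded linear operator from $\calV\times\calX$ to $\calW\times H\times\calY$. For $(v,\xi)\in\calU\times\calX$ it gives the derivative of $\F$ in the direction $(v,\xi)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $G\in\{f,g\}$ and $u,v\in L^\infty(0,T;V)$. By (A2), $G(\cdot,u,\theta)$ is square integrable and the quotients
\[
\epsilon^{-1}\big(G(t,u(t)+\epsilon v(t),\theta+\epsilon\xi)-G(t,u(t),\theta)\big),\qquad 0<|\epsilon|\le1,
\]
are bounded by a constant. By (A1) they converge for almost every $t$, and hence in $L^2$. Moreover, (A2) bounds $G_u'$ and $G_\theta'$ at $(t,u(t),\theta)$ by $L(\|u\|_\infty+\|\theta\|_\calX+1)$. The other terms of $\F$ are $u_0$ and the linear maps $u\mapsto\dot u$ and $u\mapsto u(0)$, so both claims follow from (T1).
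\end{proof}

\section{Reduced setting}\label{red}

Let $S(\theta)$ denote the solution of \eqref{state}. The Reduced forward operator is
\[
F:\calX\to\calY,\qquad F(\theta)=\G(S(\theta),\theta).
\]
That $S$ is well defined is part of the result. We need two structural conditions from \cite{Ngu19}.

\begin{assumption}\label{assR}
Every $\theta\in\calX$ has a neighborhood $\calN$ such that the following hold for $\eta\in\calN$, $v,w\in V$ and almost every $t$. The constants and the functions of $t$ in the bounds may depend on $\theta$.
\begin{enumerate}[label=(R\arabic*)]
\item $-f(t,v,\eta)=\varphi_v'(t,v,\eta)+f_2(t,v,\eta)+f_3(t,\eta)$, where $f_2$ and $f_3$ take values in $H$, and $\eta\mapsto f_3(\cdot,\eta)$ is continuous into $L^2(0,T;H)$. The potential $\varphi:[0,T)\times V\times\calX\to\R$ is continuous, convex and differentiable in $v$, and absolutely continuous in $t$. With $c_0>0$, $\gamma\in L^2(0,T)$ and $\tilde\gamma\in L^1(0,T)$,
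\begin{gather*}
\varphi\ge c_0\|v\|_V^2-c_1\|v\|_H^2,\qquad |\varphi_t'|\le\tilde c_2\big(\tilde\gamma(t)+\|v\|_V^2\big),\\
\|f_2\|_H\le c_2\big(\gamma(t)+\|v\|_V\big).
\end{gather*}
\item With $a_0>0$, $a_1\in L^2(0,T)$ and $a_2\in L^1(0,T)$,
\[
\dup{-f_u'(t,w,\eta)v,v}\ge a_0|v|_V^2-a_1(t)|v|_V-a_2(t)\|v\|_H^2,
\]
where $|\cdot|_V$ is a seminorm satisfying $\|v\|_V\le c(|v|_V+\|v\|_H)$ for some $c>0$.
\end{enumerate}
\end{assumption}

\begin{prop}\label{propRed}
Let Assumptions \ref{assA} and \ref{assR} hold. For each $\theta\in\calX$, problem \eqref{state} has exactly one solution $S(\theta)\in\calV$, and $S(\theta)\in\tilde\calU$. The maps $S:\calX\to\calV$ and $F:\calX\to\calY$ are G\^ateaux differentiable, with $S'(\theta)\xi=u^\xi$ and
\begin{equation}\label{Fprime}
F'(\theta)\xi=g_u'(\cdot,S(\theta),\theta)u^\xi+g_\theta'(\cdot,S(\theta),\theta)\xi .
\end{equation}
Here $u^\xi$ is the unique solution in $\calV$ of the sensitivity equation
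\begin{equation}\label{sens}
\dot u^\xi=f_u'(\cdot,S(\theta),\theta)u^\xi+f_\theta'(\cdot,S(\theta),\theta)\xi,\qquad u^\xi(0)=u_0'(\theta)\xi .
\end{equation}
\end{prop}

\begin{proof}
Fix $\theta,\xi\in\calX$ and put $\theta_\epsilon=\theta+\epsilon\xi$. Throughout, $\eta$ ranges over a segment $\{\theta_\epsilon:|\epsilon|\le\bar\epsilon\}\subset\calN$, and all constants are independent of $\eta$. Since $u_0$ is continuous along lines, the quantities $\|u_0(\eta)\|_V$, $\varphi(0,u_0(\eta),\eta)$ and $\|f_3(\cdot,\eta)\|_{L^2(0,T;H)}$ are bounded on this segment.

\medskip\noindent\emph{Step 1: the residual controls the state.}
In (R2), replace $v$ by $nv$, divide by $n^2$ and let $n\to\infty$. This removes $a_1$. With $\alpha=\min\{1,a_0/(2c^2)\}$ and $a=a_0+|a_2|\in L^1(0,T)$ we obtain
\begin{equation}\label{garding}
\dup{f_u'(t,w,\eta)v,v}\le a(t)\|v\|_H^2-\alpha\|v\|_V^2 .
\end{equation}
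Now let $d\in\calV$ and $q\in\calW$ satisfy $\dup{q,d}\le a\|d\|_H^2-\alpha\|d\|_V^2$ almost everywhere. By (T1) and Young's inequality,
\[
\frac{\mathrm d}{\mathrm dt}\|d\|_H^2+\alpha\|d\|_V^2\le 2a\|d\|_H^2+\alpha^{-1}\|\dot d-q\|_{V^*}^2 ,
\]
so Gronwall's lemma gives
\begin{equation}\label{basic}
\|d\|_{L^2(0,T;V)}\le C\,\|(\dot d-q,\,d(0))\|_{\calW\times H}.
\end{equation}
If also $\|q\|_{V^*}\le L\|d\|_V$, then writing $\dot d=q+(\dot d-q)$ shows that \eqref{basic} holds with $\|d\|_\calV$ on the left and with $C$ depending on $L$.

By \eqref{garding} and the mean value theorem, we may take $d=w_1-w_2$ and $q=f(\cdot,w_1,\eta)-f(\cdot,w_2,\eta)$. For two solutions of \eqref{state} in $\calV$ we have $q=\dot d$ and $d(0)=0$, which proves uniqueness. For arbitrary $w_1,w_2\in\tilde\calU$ with $\|w_i\|_\infty\le M$, (A2) yields
\begin{equation}\label{stab}
\|w_1-w_2\|_\calV+\|\G(w_1,\eta)-\G(w_2,\eta)\|_\calY\le C_M\|\E(w_1,\eta)-\E(w_2,\eta)\|_{\calW\times H}.
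\end{equation}

\medskip\noindent\emph{Step 2: the state.}
For $\lambda>0$ consider
\begin{equation}\label{pseudo}
\dot w+\lambda D\dot w=f(t,w,\eta),\qquad w(0)=u_0(\eta).
\end{equation}
The operator $v\mapsto v+\lambda Dv$ is the Riesz isomorphism of an equivalent inner product on $V$. Inverting it turns \eqref{pseudo} into an ordinary differential equation in $V$, and (T2) provides a maximal solution $w=w_\lambda$. For $\tau<T_*$, the lower bound for $\varphi$ and the chain rule (see \eqref{chain} in the Appendix) give
\begin{align*}
c_0\|w(\tau)\|_V^2&\le\varphi(\tau,w(\tau),\eta)+c_1\|w(\tau)\|_H^2\\
&\le C+\int_0^\tau\Big(\dup{\varphi_v',\dot w}+2c_1(w,\dot w)_H+\tilde c_2\|w\|_V^2\Big)\,\mathrm dt .
\end{align*}
By \eqref{pseudo}, the first two terms of the integrand add up to
\[
(2c_1w-f_2-f_3,\dot w)_H-\|\dot w\|_H^2-\lambda\|\dot w\|_V^2\le\tfrac14\|2c_1w-f_2-f_3\|_H^2-\lambda\|\dot w\|_V^2 .
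\]
Hence, with $C$ independent of $\lambda$,
\[
c_0\|w(\tau)\|_V^2+\lambda\int_0^\tau\|\dot w\|_V^2\,\mathrm dt\le C+C\int_0^\tau\|w\|_V^2\,\mathrm dt .
\]
By Gronwall's lemma and (T2), $w_\lambda\in\calU$, and there is $M$ independent of $\lambda$ and $\eta$ such that
\[
\|w_\lambda\|_\infty\le M,\qquad \|\E(w_\lambda,\eta)\|_{\calW\times H}=\lambda\|\dot w_\lambda\|_{L^2(0,T;V)}\le M\sqrt\lambda .
\]
By \eqref{stab}, $(w_\lambda)$ is Cauchy in $\calV$ as $\lambda\to0$. Its limit inherits the bound $M$, and has zero residual by (A2). Thus $S(\eta)$ exists and $\|S(\eta)\|_\infty\le M$.

\medskip\noindent\emph{Step 3: the sensitivity equation.}
Put $u=S(\theta)$ and, for $s\in[0,1]$,
\[
A_s=sf_u'(\cdot,u,\theta)-(1-s)D,\qquad \Lambda_sv=(\dot v-A_sv,\,v(0)).
\]
The operators $A_s(t)$ are uniformly bounded and satisfy the inequality \eqref{garding}. Step 1 with $d=v$ and $q=A_sv$ therefore gives $\|v\|_\calV\le C\|\Lambda_sv\|_{\calW\times H}$. By (T3) and (T4), $\Lambda_1$ is an isomorphism. So \eqref{sens} has a unique solution, and $\xi\mapsto u^\xi$ is a bounded linear map into $\calV$. By Proposition \ref{propAAO}(ii), the right-hand side of \eqref{Fprime} is bounded and linear in $\xi$ as well.

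\medskip\noindent\emph{Step 4: the derivative.}
Consider the difference quotients
\[
Q_\epsilon=\epsilon^{-1}\big(S(\theta_\epsilon)-S(\theta),\;F(\theta_\epsilon)-F(\theta)\big)\in\calV\times\calY .
\]
Take any $v\in\calU$. For small $|\epsilon|$ we have $\|u+\epsilon v\|_\infty\le M+1$. Apply \eqref{stab} with $\eta=\theta_\epsilon$, $w_1=S(\theta_\epsilon)$ and $w_2=u+\epsilon v$, and divide by $|\epsilon|$. Since $\E(w_1,\theta_\epsilon)=0=\E(u,\theta)$, we get
\[
\Big\|Q_\epsilon-\Big(v,\frac{\G(u+\epsilon v,\theta_\epsilon)-\G(u,\theta)}{\epsilon}\Big)\Big\|
\le C_{M+1}\Big\|\frac{\E(u+\epsilon v,\theta_\epsilon)-\E(u,\theta)}{\epsilon}\Big\| .
\]
Proposition \ref{propAAO}(ii) gives the limits of both fractions, so
\begin{equation}\label{final}
\limsup_{\epsilon\to0}\big\|Q_\epsilon-\big(v,\G'(u,\theta)(v,\xi)\big)\big\|_{\calV\times\calY}
\le C_{M+1}\|\E'(u,\theta)(v,\xi)\|_{\calW\times H}.
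\end{equation}
The constant does not depend on $v$, and both sides are Lipschitz in $v$ for the norm of $\calV$. By density, \eqref{final} holds for all $v\in\calV$. For $v=u^\xi$ its right-hand side is zero, by \eqref{sens}. Hence $Q_\epsilon\to\big(u^\xi,\G'(u,\theta)(u^\xi,\xi)\big)$, as claimed.
\end{proof}

\section{Discussion}\label{disc}

\begin{remark}[Hypotheses]
Proposition \ref{propRed} contains \cite[Proposition 4.2]{Ngu19}. For $f$, our (A1) is the first part of condition (R2) there, and the Lipschitz bound in (A2) is condition (R3). Square integrability is a standing assumption in \cite[Section 2]{Ngu19}, and the conditions on $g$ are those of \cite[Proposition 3.1]{Ngu19}. The following further hypotheses of the original result have not been assumed:
\begin{itemize}
\item pseudomonotonicity and semi-coercivity of $-f$, and a condition for uniqueness, that is, all of \cite[Assumption 4.1]{Ngu19};
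\item the alternative that $2c_1T<1$ or $\varphi\ge0$.
\end{itemize}
\end{remark}

\begin{remark}[Proofs]
The two arguments differ in the following respects.
\begin{itemize}
\item In \cite{Ngu19}, existence is quoted from \cite[Theorems 8.27, 8.31]{Rou}, and the bound in $L^\infty(0,T;V)$ is obtained by modifying the proof of \cite[Theorem 8.16]{Rou}. Step 2 proves both at once. It uses no Galerkin scheme, compactness or pseudomonotone limit. Testing with $\dot w$ needs no further approximation, because $\dot w$ takes values in $V$.
\item In \cite{Ngu19}, the difference quotients of $S$ are first bounded through one linear problem, and their error is then estimated through another. The resulting remainder contains the quotients themselves, which vary with $\epsilon$, so passing to the limit is delicate. In Step 4, $f$ and $g$ are differentiated only in a fixed bounded direction. No preliminary bound on the quotients, integral remainder formula or continuity of $f'$ is required.
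\item Step 4 handles $S$ and $F$ together, so there is no need to justify a chain rule for the G\^ateaux derivatives of $\G$ and $S$.
\end{itemize}
\end{remark}

\section{An example}\label{ex}

Let $\Omega\subset\R^d$, $d\le3$, be a bounded Lipschitz domain. Take $H=\calX=L^2(\Omega)$ and $V=H_0^1(\Omega)$ with $\|v\|_V=\|\nabla v\|_{L^2}$. Let $u_0\in V$ be fixed, let $g$ be a bounded linear map of the state from $V$ to $Z$, and let
\[
f(v,\theta)=\Delta v-|v|^{p-1}v+\kappa v+\theta,\qquad 1<p\le5,\quad\kappa\in\R .
\]
Assumption \ref{assA} follows from $V\hookrightarrow L^{p+1}(\Omega)$ and H\"older's inequality. Condition (R1) holds with
\[
\varphi(v)=\tfrac12\|v\|_V^2+\tfrac1{p+1}\|v\|_{L^{p+1}}^{p+1},\qquad f_2=-\kappa v,\qquad f_3=-\theta,
\]
and (R2) holds because $\dup{-f_u'(w,\theta)v,v}\ge\|v\|_V^2-\kappa\|v\|_H^2$. Both forward operators are therefore G\^ateaux differentiable. This covers \eqref{proto} and the Allen--Cahn equation.

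\section{Conclusion and outlook}\label{concl}

The Reduced differentiability result follows from the All-at-once one, the estimate \eqref{stab} and an energy bound for an ordinary differential equation. The adjoint formulas and the convergence corollaries of \cite{Ngu19} use the two propositions only through their statements, and we have not revisited them.

Remarks in \cite{Ngu19} also state Fr\'echet variants, without proof. These are not part of the two propositions and are not claimed here. Step 4 approximates one function $u^\xi$ at a time, and it would be interesting to find an equally short argument that is uniform for $\|\xi\|_\calX\le1$.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}

\subsection{Chain rule for the potential}

We suppress $\eta$. For $\tau<T$ and $w\in H^1(0,\tau;V)$, Step 2 uses
\begin{equation}\label{chain}
\varphi(\tau,w(\tau))-\varphi(0,w(0))\le\int_0^\tau\Big(\dup{\varphi_v'(t,w),\dot w}+\tilde c_2\big(\tilde\gamma+\|w\|_V^2\big)\Big)\,\mathrm dt .
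\end{equation}
By (A2) and (R1), $\varphi_v'(\cdot,w)\in L^2(0,\tau;V^*)$. Put $e(t)=\varphi(t,w(t))$. Convexity and the bound on $\varphi_t'$ give
\[
e(t)-e(t-h)\le\dup{\varphi_v'(t,w(t)),w(t)-w(t-h)}+\tilde c_2\int_{t-h}^t\big(\tilde\gamma(s)+\|w(t-h)\|_V^2\big)\,\mathrm ds .
\]
Divide by $h$, integrate over $t\in(h,\tau)$ and let $h\downarrow0$. The left-hand side tends to $e(\tau)-e(0)$, since $e$ is continuous. On the right, the difference quotients of $w$ converge to $\dot w$ in $L^2$, and the means of $\tilde\gamma$ converge in $L^1$. This proves \eqref{chain}.

\subsection{Exceptional times}

We have read (R2) with a null set of times independent of $v$ and $w$. Suppose instead that the null set depends on them. For fixed $v_1,v_2\in V$, integrating \eqref{garding} along the segment between them and using Fubini's theorem gives
\[
\dup{f(t,v_1,\eta)-f(t,v_2,\eta),v_1-v_2}\le a(t)\|v_1-v_2\|_H^2-\alpha\|v_1-v_2\|_V^2
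\]
for almost every $t$. Both sides are continuous in $(v_1,v_2)$ and $V$ is separable, so one null set serves for all pairs. Differentiating recovers \eqref{garding} outside a single null set, which is all that the proof uses.

\end{document}
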